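\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{fact}{Fact}
\newtheorem*{mainthm}{The Main Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\pa}{\mathcal{PA}(S)}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\JW}[1]{f^{(#1)}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\cupp}{\mathord{\cup}}
\newcommand{\capp}{\mathord{\cap}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title{Skein theory for $D_{2n}$ without crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

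\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Morrison, Peters and Snyder that their generator and relations define the $D_{2n}$ subfactor planar algebra. Consistency comes from a closed formula for the generator as a function on loops in the Dynkin diagram. Evaluation of closed diagrams comes from simplifying one picture with three generators in two ways. Positivity is an induction on the number of boundary points, and a comparison of traces then completes the principal graph. No braiding is used.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Suppose you are handed a list of generators and skein relations, and told that they describe a familiar planar algebra \cite{Jones-PA} or spider \cite{Kuperberg}. What Morrison, Peters and Snyder \cite{MPS} call the \emph{Kuperberg program} asks you to confirm this, and to recover the properties of the planar algebra from the list. There might be too few relations to evaluate a closed diagram. There might be so many that everything is zero. Even if neither happens, the inner product might fail to be positive definite.

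The basic example beyond Temperley-Lieb is $D_{2n}$. The subfactor was constructed by Kawahigashi \cite{Kawahigashi} as an orbifold of $A_{4n-3}$, and Kirillov and Ostrik \cite{KO} obtained the tensor category from a commutative algebra object in $A_{4n-3}$. The presentation below was analysed in \cite{MPS} without assuming either construction. Bigelow \cite{Bigelow} then gave presentations and bases in all the $ADE$ types, taking the existence of the subfactors as known. The strategy of \cite{MPS} is still in use; see Molander's recent treatment of affine $E_7$ \cite{Molander}.

Our aim is to reprove the theorem of \cite{MPS} with much less work, again without assuming that $D_{2n}$ exists. Write $S\up$ for a box $S$ drawn with all its strands going up, and $S\dn$ for the same box with all its strands going down, the marked point being on the left in both cases. The product $xy$ is $x$ stacked above $y$, and $\id_r$ is $r$ vertical strands.

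\begin{defn}\label{def:pa}
Let $n\geq 2$ and $q=\exp(\frac{\pi i}{4n-2})$, and put $[j]=\frac{q^j-q^{-j}}{q-q^{-1}}$. The unshaded planar algebra $\pa$ has one generator $S$, with $4n-4$ strands, and four relations.
\begin{enumerate}
\item\label{circle} Circle: a closed circle can be removed for a factor of $[2]$.
\item\label{rotate} Rotation: $\rho(S\up)=iS\up$, where $\rho$ takes the leftmost strand around the bottom of the box to become the rightmost.
\item\label{capping} Capping: $(\capp\otimes\id_{4n-6})\,S\up=0$.
\item\label{twoS} Two $S$: $S\up S\dn=[2n-1]\,\JW{4n-4}$, where $\JW{j}$ is the Jones-Wenzl projection.
\end{enumerate}
\end{defn}

\begin{mainthm}[Morrison--Peters--Snyder]
The planar algebra $\pa$ is the $D_{2n}$ subfactor planar algebra. In detail:
\begin{enumerate}
\item its space of closed diagrams has dimension one;
\item it is spherical;
\item its principal graph is the Dynkin diagram $D_{2n}$;
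\item it has a star structure with $S^*=S$, whose inner product is positive definite.
\end{enumerate}
\end{mainthm}

Part 1 is Corollary \ref{cor:small} together with Theorem \ref{thm:nonzero}. Part 2 is also in Corollary \ref{cor:small}. Parts 4 and 3 are Theorems \ref{thm:positive} and \ref{thm:graph}, proved in that order. The savings come from three places.

In \S\ref{sec:jellyfish} we move $S$ across a strand by applying relation (\ref{twoS}) twice. This replaces the partial braiding of \cite{MPS}, and the proof that $\JW{4n-3}=0$ on which it depends.

In \S\ref{sec:nonzero} we write down matrices satisfying the relations. Apart from a standard positive weight, the nonzero entries of the generator are fourth roots of unity, which record when a loop on the Dynkin diagram visits the two tips of the fork. This replaces the five-stage proof in \cite{MPS} that an evaluation algorithm is independent of its choices, along with the identities for cabled crossings used there.

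In \S\ref{sec:D2n} we get positivity straight from Wenzl's relation and relation (\ref{twoS}), with no need for a basis. Once positivity is known, the longest diagram calculation of \cite{MPS}, the fusion rule at the tips, becomes an equality of two traces.

Several of the ideas are borrowed. Looking for a generator in the planar algebra of a graph is Jones's method \cite{Jones-graph,Jones-annular}, also used in \cite{Peters,BMPS}. Vectors on $ADE$ graphs that are killed by all caps are studied in \cite{Jones-annular}, and more recently by Ikhlef and Morin-Duchesne \cite{IMD}, who give a recursive construction in type $D$. So the existence of such vectors is not new, although we have not seen the formula \eqref{eq:R} elsewhere. Moving generators to the outside of a diagram is the jellyfish algorithm of \cite{Bigelow,BMPS}. Our induction for positivity resembles the one Bigelow \cite{Bigelow} uses to show that his $E_8$ relations are complete. Lemma \ref{lem:first} and the computation of $\Hom$ spaces in Theorem \ref{thm:graph} follow \cite{MPS}, and are proved again here.

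One could instead start from one of the constructions above and then match it with the presentation. That requires the flatness of a connection, or the theory of modules over an algebra in a braided category. We quote only the standard properties of Jones-Wenzl projections and the construction of the planar algebra of an arbitrary bipartite graph. Both are stated in \S\ref{sec:background}.

\section{Background}\label{sec:background}

Throughout, we put
\[
m=2n-2,\qquad k=2m=4n-4 .
\]
Since $[j]=\sin\frac{j\pi}{k+2}\big/\sin\frac{\pi}{k+2}$, we have $[j]>0$ for $1\leq j\leq k+1$, and
\begin{equation}\label{eq:numbers}
[k+1]=1,\qquad [2][m+1]=[m]+[m+2]=2[m].
\end{equation}

\subsection{Planar algebras in rectangles}

As in \cite{MPS}, planar algebras are unshaded, and $\cP_r$ is the space with $r$ boundary points. We write $\cP(a\to b)$ for $\cP_{a+b}$ drawn with $a$ points at the bottom, $b$ at the top, and the marked point on the left. Different drawings of one element are related by bending strands around the right side. For $x\in\cP_r$, let $x_{(j)}$ be the drawing with $j$ strands up, so that $x\up=x_{(r)}$ and $x\dn=x_{(0)}$. Juxtaposition is written $\otimes$, and rotation is
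\[
\rho(x\up)=(\capp\otimes\id_r)(\id_1\otimes x\up\otimes\id_1)\,\cupp .
\]
The trace $\tr\colon\cP(r\to r)\to\cP_0$ closes all strands on the right. We call $\cP$ \emph{spherical} if closing an element of $\cP(1\to1)$ on the left gives the same result.

A \emph{star structure} is an antilinear involution compatible with reflection of tangles in a horizontal line. It exchanges $\cP(a\to b)$ and $\cP(b\to a)$, and $x=x^*$ means $(x\up)^*=x\dn$. The inner product is $\langle x,y\rangle=\tr(y^*x)$. By planar isotopy, this is just $y^*x$ when $x$ and $y$ are drawn in $\cP(0\to r)$.

For projections $p\in\cP(a\to a)$ and $p'\in\cP(b\to b)$, let $\Hom(p,p')=p'\,\cP(a\to b)\,p$. We allow formal direct sums, and call $p$ \emph{minimal} if $\dim\Hom(p,p)=1$. The planar algebra is \emph{semisimple} if every projection is isomorphic to a direct sum of minimal ones, and there are no nonzero maps between non-isomorphic minimal ones. Its \emph{principal graph} then has a vertex for each isomorphism class of minimal projections, with $\dim\Hom(p\otimes\id_1,p')$ edges between $p$ and $p'$.

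\subsection{The Temperley-Lieb planar algebra}

The planar algebra $\TL$ is spanned by non-crossing matchings, with circles counting for $[2]$. Any matching other than an identity joins two adjacent points at the top or at the bottom. The following holds in $\TL$, and hence in every planar algebra satisfying relation (\ref{circle}).

\begin{fact}[\cite{Wenzl}]
For $0\leq j\leq k$ there is a self-adjoint projection $\JW{j}\in\TL(j\to j)$ which is killed by every cap above it and every cup below it, and in which $\id_j$ has coefficient $1$. In particular, $\JW{j}x=x$ whenever every cap on top of $x$ gives zero. Moreover:
\begin{enumerate}
\item \textbf{Partial traces.} Closing $j-l$ strands of $\JW{j}$, all on the right or all on the left, gives $\frac{[j+1]}{[l+1]}\JW{l}$. In particular $\tr\JW{j}=[j+1]$.
\item \textbf{Wenzl's relation.} For $1\leq j<k$, let $c_j=\sqrt{[j]/[j+1]}\;(\JW{j}\otimes\id_1)(\id_{j-1}\otimes\cupp)$. Then
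\begin{equation}\label{eq:wenzl}
\JW{j}\otimes\id_1=\JW{j+1}+c_jc_j^*,\qquad c_j^*c_j=\JW{j-1},
\end{equation}
and so $\JW{j}\otimes\id_1\cong\JW{j+1}\oplus\JW{j-1}$.
\end{enumerate}
\end{fact}

\subsection{The planar algebra of a graph}\label{sec:gpa}

Let $\Gamma$ be a finite connected bipartite graph without multiple edges, and $\mu$ a positive function on its vertices such that
\begin{equation}\label{eq:PF}
\sum_{w\sim v}\mu(w)=[2]\,\mu(v).
\end{equation}
Let $H_r$ be the Hilbert space with the walks $\gamma=(\gamma_0,\dots,\gamma_r)$ on $\Gamma$ as an orthonormal basis. Let $\cG(a\to b)$ consist of the linear maps $H_a\to H_b$ which preserve both endpoints of a walk. Stacking is composition, $\otimes$ comes from concatenating walks, and $*$ is the Hilbert space adjoint. Put
\begin{equation}\label{eq:cup}
\cupp\colon (v)\mapsto\sum_{w\sim v}\sqrt{\frac{\mu(w)}{\mu(v)}}\;(v,w,v),\qquad \capp=\cupp^* .
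\end{equation}

\begin{fact}[\cite{Jones-graph}; see \cite{GMPPS} for the description by operators]
These operations make $\cG$ a planar algebra with a star structure, in which circles count for $[2]$.
\end{fact}

Jones shades $\cG$ using the bipartition. We forget the shading by letting walks start at any vertex. Isotopy invariance amounts to the zigzag identities and the triviality of a full rotation, which can be seen in \eqref{eq:cup} and \eqref{eq:rot}.

An element of $\cG(0\to r)$ is a function $x$ on loops of length $r$, acting by $(v)\mapsto\sum_{\gamma_0=v}x(\gamma)\,\gamma$. In particular $\cG_0$ is the algebra of functions on vertices, and the empty diagram is the constant $1$. Index the vertices of a loop by times $t\in\mathbb Z/r$, and define its shift and its reverse by $\gamma'_t=\gamma_{t+1}$ and $\gamma^{\mathrm{rev}}_t=\gamma_{-t}$. Substituting \eqref{eq:cup} into the relevant tangles gives
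\begin{gather}
\rho(x)(\gamma')=\frac{\mu(\gamma_0)}{\mu(\gamma_1)}\,x(\gamma),\qquad\quad
x=x^*\iff x(\gamma^{\mathrm{rev}})=\overline{x(\gamma)}\ \text{ for all }\gamma,\label{eq:rot}\\
\tr(y)(v)=\sum_{\gamma_0=v}\frac{\mu(\gamma_r)}{\mu(v)}\,y_{\gamma\gamma}\qquad\text{for }y\in\cG(r\to r).\label{eq:trace}
\end{gather}
The last sum is over all walks of length $r$ from $v$, and $y_{\gamma\gamma}$ is a diagonal matrix entry. It shows that a positive operator with trace zero is zero.

\section{Skein theory}

\subsection{What follows at once from the relations}

\begin{lem}\label{lem:first}
The following hold in $\pa$.
\begin{enumerate}
\item A cap on any two cyclically adjacent strands of $S$ gives zero.
\item There is a star structure with $S^*=S$.
\item For $0\leq j\leq k$,
\begin{equation}\label{eq:SS}
S_{(j)}S_{(j)}^*=\frac{[m+1]}{[j+1]}\,\JW{j}.
\end{equation}
\end{enumerate}
\end{lem}

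\begin{proof}
The first statement is relation (\ref{capping}), rotated using relation (\ref{rotate}).

For the second, reflect diagrams and conjugate coefficients, keeping the labels $S$. This fixes relations (\ref{circle}) and (\ref{twoS}). It turns (\ref{rotate}) into the equivalent relation $\rho^{-1}(S)=-iS$, and (\ref{capping}) into a case of the first statement. So it descends to $\pa$.

For the third, close $k-j$ strands of relation (\ref{twoS}) on the right, and use $[k+1]=1$.
\end{proof}

\subsection{A jellyfish relation}\label{sec:jellyfish}

\begin{lem}\label{lem:jellyfish}
An $S$ box can be moved to the other side of a strand:
\[
\id_1\otimes S\up=-i\,[2]\,(\id_1\otimes\JW{k})(S\up\otimes\id_1).
\]
\end{lem}

\begin{proof}
Consider the diagram
\[
(\id_1\otimes S\up)(\id_1\otimes S\dn)(S\up\otimes\id_1)\;=\;
\begin{tikzpicture}[baseline,box/.style={draw,fill=white,minimum width=13mm,minimum height=5mm}]
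\draw (-.4,-1) -- (-.4,1.9);
\draw[ultra thick] (.3,-1) -- node[right]{\scriptsize $k-1$} (.3,.2);
\draw (1.3,.2) -- (1.3,-1.6);
\draw[ultra thick] (.8,1) -- node[right,pos=.7]{\scriptsize $k$} (.8,1.9);
\node[box] at (0,-1) {$S\up$};
\node[box] at (.8,.2) {$S\dn$};
\node[box] at (.8,1) {$S\up$};
\end{tikzpicture}\ .
\]
Relation (\ref{twoS}) on the upper two boxes gives $[m+1](\id_1\otimes\JW{k})(S\up\otimes\id_1)$.

The lower two boxes are joined by $k-1$ parallel strands. Pulled straight, they form the diagram $S_{(1)}S_{(1)}^*$, except that the box attached to the bottom boundary is $\rho(S)=iS$. (Its free strand is the first one clockwise from its marked point, rather than the last.) By \eqref{eq:SS}, the whole diagram therefore also equals $i\frac{[m+1]}{[2]}(\id_1\otimes S\up)$.
\end{proof}

\begin{thm}\label{thm:span}
Every element of $\pa(0\to r)$ has the form $A+BS\up$, with $A\in\TL(0\to r)$ and $B\in\TL(k\to r)$.
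\end{thm}

\begin{proof}
After an isotopy, any diagram is built from the empty one by stacking layers $\id_a\otimes g\otimes\id_b$, where $g$ is $\cupp$, $\capp$ or $S\up$. We check that each layer preserves elements of the stated form. Temperley-Lieb elements certainly do. Using Lemma \ref{lem:jellyfish} $a$ times gives $\id_a\otimes S\up\otimes\id_b=T(S\up\otimes\id_{a+b})$ with $T$ in $\TL$, so only the layer $S\up\otimes\id_r$ remains. For this one,
\[
(S\up\otimes\id_r)(A+BS\up)=(\id_k\otimes A)\,S\up+(\id_k\otimes B)(S\up\otimes S\up).
\]
Finally, $S\up\otimes S\up$ is a Temperley-Lieb element, by relation (\ref{twoS}) with its lower strands bent upwards.
\end{proof}

\begin{cor}\label{cor:small}
Each $\pa_r$ is finite dimensional, and is zero for odd $r$. It is spanned by Temperley-Lieb diagrams if $r<k$, and by these together with $S$ if $r=k$. In particular $\dim\pa_0\leq1$, and $\pa$ is spherical.
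\end{cor}

\begin{proof}
The first sentence is immediate from Theorem \ref{thm:span}. If $r\leq k$, any diagram in $\TL(k\to r)$ other than $\id_k$ puts a cap on $S\up$, which gives the second. Since $k\geq4$, the empty diagram spans $\pa_0$ and a single strand spans $\pa_2$. Both closures of that strand equal $[2]$.
\end{proof}

\subsection{The relations are consistent}\label{sec:nonzero}

\begin{thm}\label{thm:nonzero}
The empty diagram is nonzero in $\pa$.
\end{thm}

We prove this by solving the relations in the planar algebra $\cG$ of the graph $\Gamma=D_{2n}$, labelled as follows.
\[
\begin{tikzpicture}[baseline]
\draw (0,0)--(1.7,0) (2.7,0)--(3.4,0)--(4.4,.5) (3.4,0)--(4.4,-.5);
\node at (2.2,0) {$\cdots$};
\fill (0,0) circle (2pt) node[below=2pt] {$0$};
\fill (1.1,0) circle (2pt) node[below=2pt] {$1$};
\fill (3.4,0) circle (2pt);
\node[below=2pt] at (3.2,0) {$m-1$};
\fill (4.4,.5) circle (2pt) node[right=2pt] {$m_+$};
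\fill (4.4,-.5) circle (2pt) node[right=2pt] {$m_-$};
\end{tikzpicture}
\]
Call $m_+$ and $m_-$ the \emph{tips}, and let $|v|$ be the distance from $0$ to $v$. The weights $\mu(j)=[j+1]$ and $\mu(m_\pm)=[m+1]/2$ satisfy \eqref{eq:PF}, by $[2][j+1]=[j]+[j+2]$ and \eqref{eq:numbers}.

\begin{defn}
Let $\gamma$ be a loop of length $k$. A visit to the tip $m_\pm$ at time $t\in\mathbb Z/k$ has \emph{phase} $\pm i^t$; this makes sense because $4$ divides $k$. If $\gamma$ visits a tip, and all its visits to tips have the same phase, let $z(\gamma)$ be that phase. Otherwise let $z(\gamma)=0$. Define $R\in\cG_k$ by
\begin{equation}\label{eq:R}
R(\gamma)=\frac{s(\gamma)\,z(\gamma)}{\mu(\gamma_0)\prod_{t}\sqrt{\mu(\gamma_t)}},
\qquad s(\gamma)=i^{\sum_{t}|\gamma_t|},
\end{equation}
where $t$ runs over $\mathbb Z/k$.
\end{defn}

Exactly $m$ of the numbers $|\gamma_t|$ are odd, and $m$ is even, so $s(\gamma)=\pm1$.

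\begin{lem}\label{lem:linear}
We have $R^*=R$ and $\rho(R)=iR$, and every cap on $R$ gives zero.
\end{lem}

\begin{proof}
Shifting or reversing $\gamma$ changes neither $s(\gamma)$ nor $\prod_t\mu(\gamma_t)$. On the other hand $z(\gamma^{\mathrm{rev}})=\overline{z(\gamma)}$ and $z(\gamma)=i\,z(\gamma')$. The first two claims now follow from \eqref{eq:rot}.

By rotation it is enough to cap the first two strands. Fix all the $\gamma_t$ except $\gamma_1$, with $\gamma_0=\gamma_2=v$. The factor $\sqrt{\mu(\gamma_1)}$ from the cap cancels the one in \eqref{eq:R}, so we must show that
\[
\sum_{\gamma_1\sim v}s(\gamma)\,z(\gamma)=0 .
\]
\begin{itemize}
\item If $v=0$, then $\gamma_1=1$, and the remaining $2m-2$ steps are too few to reach a tip and return. So $z(\gamma)=0$.
\item If $v$ is a tip, the visits at times $0$ and $2$ have opposite phases. So $z(\gamma)=0$.
\item If $0<v<m-1$, the two choices $\gamma_1=v\pm1$ give the same $z$ and opposite $s$.
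\item If $v=m-1$, write $z_0,z_+,z_-$ for the values of $z$ when $\gamma_1=m-2,\,m_+,\,m_-$. The sign $s$ for the first choice is opposite to that for the other two, so we need $z_0=z_++z_-$. Look at the visits to tips at times other than $1$. If there are none, the equation reads $0=i-i$. If two have different phases, all three terms vanish. Otherwise they have a common phase $z_0$, which is $\pm i$ because they occur at odd times. Exactly one tip has that phase at time $1$, so one of $z_+,z_-$ is $z_0$ and the other is $0$.\qedhere
\end{itemize}
\end{proof}

The two $S$ relation needs no further calculation with the formula.

\begin{lem}\label{lem:quadratic}
$R\up R\dn=N\JW{k}$ for some constant $N>0$.
\end{lem}

\begin{proof}
Let $N=R\dn R\up\in\cG_0$. This is the function $N(v)=\sum_{\gamma_0=v}|R(\gamma)|^2$. A loop running straight from $0$ to a tip and back has $z\neq0$, and every vertex is the base point of a shift of such a loop. So $N$ is strictly positive.

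The operator $e=R\up N^{-1}R\dn$ is an orthogonal projection on $H_k$. It has rank one on the loops based at each vertex, and it kills walks which are not loops. Thus $\tr e=1$ by \eqref{eq:trace}. By Lemma \ref{lem:linear} we have $\JW{k}R\up=R\up$, so $\JW{k}-e$ is an orthogonal projection too. Its trace is $[k+1]-1=0$, and hence $e=\JW{k}$. Since the two ends of a loop are the same vertex, we can write this in two ways:
\begin{equation}\label{eq:RR}
R\up R\dn=N\otimes\JW{k}=\JW{k}\otimes N .
\end{equation}

It remains to see that $N$ is constant. Close $k-1$ strands of \eqref{eq:RR} on the right, or alternatively on the left. We get
\[
R_{(1)}R_{(1)}^*=\tfrac1{[2]}\,N\otimes\id_1
\qquad\text{and}\qquad
LL^*=\tfrac1{[2]}\,\id_1\otimes N,
\]
where $L$ is $R\up$ with its first $k-1$ strands bent down on the left. But $L=(\rho^{-1}R)_{(1)}=-iR_{(1)}$, so the two left hand sides agree. Therefore $N\otimes\id_1=\id_1\otimes N$, which says that $N(v)=N(w)$ for every edge $(v,w)$. As $\Gamma$ is connected, $N$ is constant.
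\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonzero}]
By Lemmas \ref{lem:linear} and \ref{lem:quadratic}, the element $\sqrt{[m+1]/N}\,R$ satisfies the relations of Definition \ref{def:pa}. Sending $S$ to it defines a map of planar algebras $\pa\to\cG$, which takes the empty diagram to $1\neq0$.
\end{proof}

\section{Identifying $\pa$ with $D_{2n}$}\label{sec:D2n}

We now know that $\pa_0=\mathbb C$, and we return to working in $\pa$. Positivity and the principal graph are left. We take positivity first, because it shortens the other proof.

\subsection{The inner product}

\begin{thm}\label{thm:positive}
The star structure of Lemma \ref{lem:first} is positive definite: $y^*y>0$ for every nonzero $y\in\pa(0\to r)$.
\end{thm}

\begin{proof}
We induct on $r$. The case $r=0$ holds because $\pa_0=\mathbb C$. For $r>0$, let $l=\min(r,k)$. Repeated use of Wenzl's relation \eqref{eq:wenzl} gives
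\[
\id_r=\JW{l}\otimes\id_{r-l}+\sum_{j=1}^{l-1}u_ju_j^*,
\qquad u_j=c_j\otimes\id_{r-j-1}\in\pa(r-2\to r).
\]
If $r<k$, the first term kills $y$, since $y$ is a combination of Temperley-Lieb diagrams by Corollary \ref{cor:small}. If $r\geq k$, relation (\ref{twoS}) says that the first term is $u_0u_0^*$, where
\[
u_0=[m+1]^{-1/2}\,S\up\otimes\id_{r-k}\in\pa(r-k\to r).
\]
In either case, putting $y_j=u_j^*y$, we have
\[
y=\sum_j u_jy_j\qquad\text{and hence}\qquad y^*y=\sum_j y_j^*y_j .
\]
Each $y_j$ has fewer than $r$ boundary points, and they are not all zero. By induction, $y^*y>0$.
\end{proof}

\begin{rem}
It follows that the map $\pa\to\cG$ of \S\ref{sec:nonzero} is injective, since it preserves the scalars $y^*y$.
\end{rem}

\subsection{Minimal projections and the principal graph}

Draw $S$ with $m$ strands up and $m$ down. Lemma \ref{lem:first} gives $S^*=S$, $S^2=\JW{m}$ and $\JW{m}S=S\JW{m}=S$. So $\JW{m}$ is the sum of the two mutually orthogonal self-adjoint projections $\frac12(\JW{m}\pm S)$, called $P$ and $Q$ in \cite{MPS}. Attach a projection to each vertex of $\Gamma=D_{2n}$ by
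\[
p_j=\JW{j}\quad(0\leq j<m),\qquad p_{m_\pm}=\tfrac12\bigl(\JW{m}\pm S\bigr).
\]
Since $\tr S=0$, we have $\tr p_v=\mu(v)$. In particular no $p_v$ is zero.

\begin{thm}\label{thm:graph}
The planar algebra $\pa$ is semisimple. The $p_v$ represent its isomorphism classes of minimal projections, and its principal graph is $D_{2n}$.
\end{thm}

\begin{proof}
We first compute $\Hom(p_v,p_w)$. As $|v|+|w|\leq k$, Corollary \ref{cor:small} shows that it is spanned by the elements $p_wTp_v$ with $T$ a Temperley-Lieb diagram, together with $p_wSp_v=\pm p_wp_v$ when $v$ and $w$ are tips. Now $p_wTp_v=0$ unless $T$ is an identity diagram. Therefore $\Hom(p_v,p_w)$ is $\mathbb Cp_v$ if $v=w$, and zero otherwise.

Next we show that
\begin{equation}\label{eq:fusion}
p_v\otimes\id_1\cong\bigoplus_{w\sim v}p_w .
\end{equation}
This is trivial for $v=0$. For $0<v<m$ it is Wenzl's relation, together with $\JW{m}=p_{m_+}+p_{m_-}$. Suppose $v$ is a tip, and let
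\[
c=\sqrt{[2]}\;(p_v\otimes\id_1)(\id_{m-1}\otimes\cupp)\ \in\ \Hom(\JW{m-1},\,p_v\otimes\id_1).
\]
Then $c^*c$ is $[2]$ times the result of closing the last strand of $p_v$. Closing this strand kills $S$, so by \eqref{eq:numbers}
\[
c^*c=\frac{[2][m+1]}{2[m]}\,\JW{m-1}=\JW{m-1}.
\]
Hence $E=p_v\otimes\id_1-cc^*$ is a self-adjoint projection, and
\[
\langle E,E\rangle=\tr E=\tfrac12[2][m+1]-[m]=0 .
\]
By Theorem \ref{thm:positive}, $E=0$. Thus $c$ is an isomorphism, which proves \eqref{eq:fusion}.

By \eqref{eq:fusion} and induction, each $\id_r$ is isomorphic to a direct sum of the $p_v$. So $\pa(r\to r)$ is a product of matrix algebras, one for each $p_v$ that occurs, and every projection in it is again isomorphic to a direct sum of the $p_v$. This proves semisimplicity and shows that our list of minimal projections is complete. The edges of the principal graph are given by \eqref{eq:fusion}.
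\end{proof}

This completes the proof of the Main Theorem.

\appendix
\section{The formula for $D_4$}

The smallest case makes a convenient check on \S\ref{sec:nonzero}. When $n=2$, the graph has a central vertex $1$ of weight $\sqrt3$, and three leaves $0,m_-,m_+$ of weight $1$. Order the leaves cyclically as listed. Let $\epsilon(a,b)$ be $1$ if $b$ follows $a$, $-1$ if $a$ follows $b$, and $0$ if $a=b$. Then \eqref{eq:R} becomes
\[
R(a,1,b,1,a)=\frac{\epsilon(a,b)}{\sqrt3},\qquad R(1,a,1,b,1)=\frac{i\,\epsilon(a,b)}{3}.
\]
The capping relation says that the diagonal entries and the column sums of $\epsilon$ vanish. The function $N$ equals $2\cdot\frac13$ at each leaf and $6\cdot\frac19$ at the centre. It is constant, as Lemma \ref{lem:quadratic} predicts, and $S$ is sent to $\sqrt3\,R$.

\begin{thebibliography}{99}

\bibitem{Jones-PA}
V.~F.~R. Jones, \emph{Planar algebras, I}, arXiv:math/9909027.

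\bibitem{Kuperberg}
G.~Kuperberg, \emph{Spiders for rank 2 Lie algebras}, Comm. Math. Phys. 180 (1996), 109--151.

\bibitem{MPS}
S.~Morrison, E.~Peters and N.~Snyder, \emph{Skein theory for the $D_{2n}$ planar algebras}, J. Pure Appl. Algebra 214 (2010), 117--139, arXiv:0808.0764.

\bibitem{Kawahigashi}
Y.~Kawahigashi, \emph{On flatness of Ocneanu's connections on the Dynkin diagrams and classification of subfactors}, J. Funct. Anal. 127 (1995), 63--107.

\bibitem{KO}
A.~Kirillov, Jr. and V.~Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. 171 (2002), 183--227.

\bibitem{Bigelow}
S.~Bigelow, \emph{Skein theory for the $ADE$ planar algebras}, J. Pure Appl. Algebra 214 (2010), 658--666, arXiv:0903.0144.

\bibitem{Molander}
M.~Molander, \emph{A well-defined jellyfish algorithm for the affine $E_7$ subfactor planar algebra}, arXiv:2601.09003.

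\bibitem{Jones-graph}
V.~F.~R. Jones, \emph{The planar algebra of a bipartite graph}, in Knots in Hellas '98, World Scientific, 2000, 94--117.

\bibitem{Jones-annular}
V.~F.~R. Jones, \emph{The annular structure of subfactors}, Monogr. Enseign. Math. 38 (2001), 401--463, arXiv:math/0105071.

\bibitem{Peters}
E.~Peters, \emph{A planar algebra construction of the Haagerup subfactor}, arXiv:0902.1294.

\bibitem{BMPS}
S.~Bigelow, S.~Morrison, E.~Peters and N.~Snyder, \emph{Constructing the extended Haagerup planar algebra}, Acta Math. 209 (2012), 29--82, arXiv:0909.4099.

\bibitem{IMD}
Y.~Ikhlef and A.~Morin-Duchesne, \emph{Temperley--Lieb modules and local operators for critical ADE models}, arXiv:2602.15742.

\bibitem{Wenzl}
H.~Wenzl, \emph{On sequences of projections}, C. R. Math. Rep. Acad. Sci. Canada 9 (1987), 5--9.

\bibitem{GMPPS}
P.~Grossman, S.~Morrison, D.~Penneys, E.~Peters and N.~Snyder, \emph{The Extended Haagerup fusion categories}, arXiv:1810.06076.

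\end{thebibliography}

\end{document}
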